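\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}

\title[The power of Rao's score test: a short proof]{A short proof of the asymptotic power formula for Rao's score test of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ observations of an $m$-variate normal vector with correlation matrix $\bR$, and put $s=\|\bR-\bI_m\|_F$. For bounded $m/n$, Leung and Shao found the limiting worst-case power of Rao's score test of independence over the alternatives $s\ge b\sqrt{m/n}$. We give a short proof of their theorem. When the null and the alternative samples are built from the same Gaussian matrix, the two score statistics differ by $s^2/2$, up to a mean squared error of order $(s^2+s^4)/n$. This holds for every $\bR$, and its proof uses only the first derivative of the statistic. The theorem then follows from Chebyshev's inequality and the null limit law, of which we include a proof.
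\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\bR=(\rho_{pq})$ be the correlation matrix of an $m$-variate normal law, and let $\hat\rho_{pq}$ be the sample correlations of $n$ independent draws from it. Rao's score test of $H_0:\bR=\bI_m$ rejects for large values of
\[
T=\sum_{1\le p<q\le m}\hat\rho_{pq}^2 .
\]
The null distribution of $T$ for growing $m$ was found by \citet{Schott} and studied further by \citet{ChenShao}. For bounded $m/n$, \citet{LeungShao} determined the limit of the smallest power of the test over the class of correlation matrices
\[
\Theta(b):=\bigl\{\bR:\ \|\bR-\bI_m\|_F\ge b\sqrt{m/n}\,\bigr\},\qquad b>0 .
\]
Our aim is a short and self-contained proof of their theorem.

Power formulas of this kind have been reached by three routes. The first is to prove a central limit theorem under the alternative, as \citet{CaiMa} did for a covariance test. Leung and Shao take this route. They expand each $\hat\rho_{pq}^2$ to fourth order and prove a martingale Berry--Esseen bound for the leading part. The other polynomial terms are treated with U-statistics of degree four and computer algebra, and the remainder with a maximal inequality. The second route uses likelihood ratios and is confined to contiguous alternatives; see \citet{HPT} for a corrected Frobenius statistic. The third compares the statistic with its null version on a common probability space. \citet{HJS} made this a general method: generate both samples from one Gaussian matrix, and apply the Poincar\'e inequality to the difference of the two statistics. The method requires a gradient estimate for each statistic, which they supply for tests of identity and sphericity of a covariance matrix. For sample correlations of serially dependent data, \citet{HKK} use a Poincar\'e variance bound and, separately, a coupling with the null sample under local alternatives.

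We follow the third route, and the strategy is that of \citet{HJS}. What we add is a short gradient estimate for $T$ that holds for all correlation matrices, including singular ones and those with unbounded spectral norm. With it, local and distant alternatives are handled by one inequality. No result of the papers above is used in the proofs; the textbook facts that we need are stated in Appendix~\ref{app:tools}.

\section{Notations and main results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. A prime denotes transposition. We often use that $\|MN\|_F$ is at most $\|M\|\|N\|_F$ and at most $\|M\|_F\|N\|$. Throughout, $n\ge36$ and $m\le\kappa n$ for a fixed $\kappa<\infty$. The constant $C$, and the constants implied by $\lesssim$, depend on $\kappa$ only.

As in \citet{LeungShao}, the variables have mean zero and variance one. If $\bx_p\in\mathbb{R}^n$ lists the observations of the $p$-th variable, then
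\[
\hat\rho_{pq}^2=f(\bx_p,\bx_q),\qquad f(\bx,\by):=\frac{(\bx'\by)^2}{|\bx|^2|\by|^2}.
\]
Let $\bar\Phi$ be the standard normal tail function and $z_\alpha:=\bar\Phi^{-1}(\alpha)$. The test $\psi$ is the indicator of the event
\[
T-\frac{m(m-1)}{2n}>\frac mn z_\alpha .
\]

\begin{theorem}[Asymptotic power, \citealp{LeungShao}]\label{thm:main}
Fix $\alpha\in(0,1)$ and $b>0$. If $m,n\to\infty$ with $m/n\le\kappa$, then
\[
\inf_{\bR\in\Theta(b)}\E_{\bR}[\psi]\longrightarrow\bar\Phi(z_\alpha-b^2/2).
\]
\end{theorem}

Let $\bZ$ be an $m\times n$ matrix of independent $N(0,1/n)$ entries. Given any correlation matrix $\bR$, put
\[
A:=\bR^{1/2},\qquad \bX:=A\bZ,\qquad s:=\|\bR-\bI_m\|_F .
\]
From now on $\bx_p$ and $\bz_p$ are the rows of $\bX$ and $\bZ$, written as column vectors. Each has law $N(0,\bI_n/n)$. We regard $T$ as a function of the data matrix. It is unchanged by scaling, so $T(\bX)$ has the law of the statistic under $\bR$, and $T(\bZ)$ has its null law. The proof rests on three lemmas.

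\begin{lemma}[Variance bound for $T(\bX)-T(\bZ)$]\label{lem:var}
For every $\bR$,
\[
\Var[T(\bX)-T(\bZ)]\lesssim\frac{(s+s^2)^2}{n}.
\]
\end{lemma}

\begin{lemma}[Bias bound for $T(\bX)$]\label{lem:mean}
For every $\bR$,
\[
\left|\E[T(\bX)]-\frac{m(m-1)}{2n}-\frac{s^2}{2}\right|\lesssim\frac{s+s^2}{\sqrt n}.
\]
In particular, $\E[T(\bZ)]=m(m-1)/(2n)$.
\end{lemma}

\begin{lemma}[Normal limit of $T(\bZ)$]\label{lem:null}
As $m,n\to\infty$, the variable
\[
W_0:=\frac nm\left(T(\bZ)-\frac{m(m-1)}{2n}\right)
\]
converges in distribution to $N(0,1)$.
\end{lemma}

Lemmas~\ref{lem:var} and~\ref{lem:mean} are proved in Sections~\ref{sec:var} and~\ref{sec:mean}. Lemma~\ref{lem:null} is the known null result, and we reprove it in Appendix~\ref{app:null}. The first two lemmas combine into
\begin{equation}\label{key}
\E\left[\left(T(\bX)-T(\bZ)-\frac{s^2}{2}\right)^2\right]\lesssim\frac{s^2+s^4}{n}.
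\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $W$ like $W_0$, with $\bX$ in place of $\bZ$, so that $\E_{\bR}[\psi]=P(W>z_\alpha)$. For $\bR\in\Theta(b)$ put $t:=ns^2/m\ge b^2$. Multiplying \eqref{key} by $n^2/m^2$ gives
\[
\E[(W-W_0-t/2)^2]\lesssim \frac tm+\frac{t^2}{n}.
\]
Fix $0<\varepsilon<1/2$. By Chebyshev's inequality,
\[
P(|W-W_0-t/2|>\varepsilon t)\le\eta:=\frac{C}{\varepsilon^2}\left(\frac1{b^2m}+\frac1n\right),
\]
where $\eta$ does not depend on $\bR$ and tends to zero. Hence every $\bR\in\Theta(b)$ satisfies
\[
\E_{\bR}[\psi]\ge P\bigl(W_0>z_\alpha-(\tfrac12-\varepsilon)b^2\bigr)-\eta .
\]
For large $m$ and $n$, the matrix with unit diagonal and all other entries equal to $b/\sqrt{n(m-1)}$ is a correlation matrix with $t=b^2$. For this member of $\Theta(b)$,
\[
\E_{\bR}[\psi]\le P\bigl(W_0>z_\alpha-(\tfrac12+\varepsilon)b^2\bigr)+\eta .
\]
Let $m,n\to\infty$ in the last two displays, using Lemma~\ref{lem:null}, and then let $\varepsilon\to0$.
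\end{proof}

The argument covers all of $\Theta(b)$ at once because no power of $s$ above the fourth occurs in \eqref{key}. To obtain such a bound we never expand the denominator of $f$. We use only the derivative
\begin{equation}\label{df}
\nabla_{\bx}f(\bx,\by)=2\,\Pi_{\bx}\,\frac{\by\by'}{|\by|^2}\,\bx^*,
\qquad\text{where}\quad
\Pi_{\bx}:=\bI_n-\frac{\bx\bx'}{|\bx|^2},\quad \bx^*:=\frac{\bx}{|\bx|^2}.
\end{equation}
Differentiating the denominator has merely inserted the orthogonal projection $\Pi_{\bx}$, which has norm one.

\section{The variance bound for $T(\bX)-T(\bZ)$}\label{sec:var}

To prove Lemma~\ref{lem:var} we bound the gradient of $F(\bZ):=T(A\bZ)-T(\bZ)$ pointwise, in terms of $s$ and
\[
K:=\max\Bigl\{1,\ \|\bZ\|,\ \max_p|\bx_p|^{-1},\ \max_p|\bz_p|^{-1}\Bigr\}.
\]
Put
\[
L:=\diag(|\bx_1|^{-2},\dots,|\bx_m|^{-2}),\qquad
B:=\bX'L\bX=\sum_{q=1}^m\frac{\bx_q\bx_q'}{|\bx_q|^2},
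\]
and let $G$ be the $m\times n$ gradient matrix of $T$ at $\bX$. Let $L_0$, $B_0$, $G_0$ be the same objects for $\bZ$. By \eqref{df}, the $p$-th row of $G$ is $2\Pi_{\bx_p}B\bx_p^*$; the term $q=p$ of $B$ contributes nothing, as $\Pi_{\bx_p}\bx_p=0$. With $D:=A-\bI_m$, the chain rule gives
\begin{equation}\label{chain}
\nabla F=AG-G_0=A(G-G_0)+DG_0 .
\end{equation}

We first collect some elementary bounds. For $\lambda\ge0$, both $|\sqrt\lambda-1|$ and $(\sqrt\lambda-1)^2$ are at most $|\lambda-1|$. Applying this to the eigenvalues of $\bR$, and noting that $\|\bR\|\le1+s$, we get
\[
\|D\|_F\le s,\qquad\|D^2\|_F\le s,\qquad\|A\|\le\sqrt{1+s}.
\]
It follows from these and the definition of $K$ that
\[
\|\bX-\bZ\|_F\le Ks,\qquad\|\bX\|\le K\sqrt{1+s},\qquad\|L\|,\|L_0\|\le K^2,\qquad\|B_0\|\le K^4 .
\]
Moreover, any two vectors $\bx,\bz$ of length at least $1/K$ satisfy
\begin{equation}\label{lip}
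\begin{gathered}
\bigl||\bx|^{-2}-|\bz|^{-2}\bigr|\le2K^3|\bx-\bz|,\qquad
|\bx^*-\bz^*|\le K^2|\bx-\bz|,\\
\|\Pi_{\bx}-\Pi_{\bz}\|\le K|\bx-\bz|.
\end{gathered}
\end{equation}
The first bound is the mean value theorem for $r\mapsto r^{-2}$. The second follows from the identity $|\bx^*-\bz^*|=|\bx-\bz|/(|\bx||\bz|)$. In the third, the left side is the sine of the angle between $\bx$ and $\bz$, which is at most $|\bx-\bz|/|\bz|$.

Next we compare $B$ with $B_0$. We have
\[
B-B_0=\bZ'(ALA-L_0)\bZ=\bZ'\bigl(DL+LD+DLD+(L-L_0)\bigr)\bZ .
\]
Each of $DL$, $LD$ and $DLD$ has Frobenius norm at most $K^2s$. For the last one this holds because $0\preceq DLD\preceq K^2D^2$ in the semidefinite order. By \eqref{lip}, $\|L-L_0\|_F\le2K^3\|\bX-\bZ\|_F\le2K^4s$. Therefore
\[
\|B-B_0\|_F\le5K^6s .
\]

Now the $p$-th row of $(G-G_0)/2$ is
\[
\Pi_{\bx_p}(B-B_0)\bx_p^*+\Pi_{\bx_p}B_0(\bx_p^*-\bz_p^*)+(\Pi_{\bx_p}-\Pi_{\bz_p})B_0\bz_p^* .
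\]
By \eqref{lip}, its length is at most $K^2|(B-B_0)\bx_p|+2K^6|\bx_p-\bz_p|$. Taking the $\ell^2$ norm over $p$ yields
\[
\|G-G_0\|_F\le2K^2\|\bX\|\,\|B-B_0\|_F+4K^6\|\bX-\bZ\|_F\le14K^9s\sqrt{1+s}.
\]
Writing out the projections shows that $G_0=2(L_0\bZ B_0-\Lambda L_0\bZ)$, where $\Lambda$ is diagonal with entries $\bz_p'B_0\bz_p/|\bz_p|^2\in[0,K^4]$. Thus $\|G_0\|\le4K^7$, and \eqref{chain} gives
\[
\|\nabla F\|_F\le\|A\|\,\|G-G_0\|_F+\|D\|_F\,\|G_0\|\le18K^9(s+s^2).
\]

Finally we check that $\E[K^{18}]\lesssim1$. Theorem~\ref{thm:norm} gives $\E\|\bZ\|^{18}\lesssim1$. Let $j:=\lfloor n/4\rfloor\ge9$. As $n|\bx_p|^2$ and $n|\bz_p|^2$ are $\chi^2_n$ variables,
\[
\E|\bx_p|^{-2j}=\E|\bz_p|^{-2j}=\prod_{i=1}^j\frac{n}{n-2i}\le2^j .
\]
Using Jensen's inequality and then bounding the maximum by the sum, we get
\[
\E\Bigl[\max_p\max\{|\bx_p|^{-18},|\bz_p|^{-18}\}\Bigr]\le(2m\cdot2^j)^{9/j}=2^9(2m)^{9/j}\lesssim1 .
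\]

The function $F$ is bounded, and it is smooth outside the subspaces $\{\bx_p=0\}$ and $\{\bz_p=0\}$, which have codimension $n$. The Poincar\'e inequality (Theorem~\ref{thm:gauss}) therefore applies and gives
\[
\Var[F]\le\frac1n\,\E\|\nabla F\|_F^2\lesssim\frac{(s+s^2)^2}{n}.
\]
This proves Lemma~\ref{lem:var}.

\section{The bias bound for $T(\bX)$}\label{sec:mean}

Lemma~\ref{lem:mean} takes one integration by parts. Fix $p<q$, and write $\bx=\bx_p$, $\by=\bx_q$, $\rho=\rho_{pq}$ and $f=f(\bx,\by)$. Given $\bx$, the regression coefficient $\beta:=\bx'\by/|\bx|^2$ is normal with mean $\rho$ and variance $(1-\rho^2)/(n|\bx|^2)$. Hence
\begin{equation}\label{beta}
\E[|\by|^2f]=\E[|\bx|^2\beta^2]=\rho^2+\frac{1-\rho^2}{n},
\qquad
\E[\beta^2]=\rho^2+\frac{1-\rho^2}{n-2}.
\end{equation}

To remove the factor $|\by|^2$, represent $\bx$ as $\rho\by+\sqrt{1-\rho^2}\,\bw$, where $\bw$ is an independent copy of $\by=(y_1,\dots,y_n)'$. As a function of $(\by,\bw)$, the product $y_if$ has a gradient of length at most $C(1+|\by|/|\bx|)$, which is square integrable. Integrating $\E[y_i\cdot y_if]$ by parts in $y_i$ (Theorem~\ref{thm:gauss}) and summing over $i$, we obtain
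\[
\E[|\by|^2f]=\E[f]+\frac1n\,\E[\by'\nabla_{\by}f+\rho\,\by'\nabla_{\bx}f].
\]
Here $\by'\nabla_{\by}f=0$ by scale invariance, and $\by'\nabla_{\bx}f=2\beta(1-f)$ by \eqref{df}. Since $0\le f\le1$, it follows from \eqref{beta} that
\[
\left|\E[f]-\frac1n-\rho^2\right|
\le\frac{\rho^2}{n}+\frac{2|\rho|}{n}\,\E|\beta|
\le\frac{3\rho^2}{n}+\frac{2|\rho|}{n\sqrt{n-2}} .
\]
We have $\sum_{p<q}\rho_{pq}^2=s^2/2$, and so $\sum_{p<q}|\rho_{pq}|\le ms/2$ by the Cauchy--Schwarz inequality. Summing over $p<q$ gives
\[
\left|\E[T(\bX)]-\frac{m(m-1)}{2n}-\frac{s^2}{2}\right|\le\frac{3s^2}{2n}+\frac mn\cdot\frac{s}{\sqrt{n-2}},
\]
which proves Lemma~\ref{lem:mean}.

\section{Conclusion}

The power formula of Leung and Shao follows from the null limit law and the finite-sample inequality \eqref{key}: dependence shifts the score statistic by $\|\bR-\bI_m\|_F^2/2$, with a relative error that tends to zero in mean square, uniformly on $\Theta(b)$.

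The bound on $m/n$ entered only through the moments of $K$ and the last display of Section~\ref{sec:mean}. If it is replaced by $m\le n^2$, the same estimates give \eqref{key} with a constant of order $(1+m/n)^9$. The proof of Theorem~\ref{thm:main} therefore goes through whenever $m,n\to\infty$ with $m=o(n^{10/9})$. Leung and Shao expect that no condition on the ratio is needed, and we do not settle that question here.

\appendix

\section{Normal limit of $T(\bZ)$}\label{app:null}

We prove Lemma~\ref{lem:null} by revealing one variable at a time, a martingale argument that goes back to \citet{Schott}.

Let $\bg\sim N(0,\bI_n)$. Then $\bu:=\bg/|\bg|$ is uniform on the unit sphere and independent of $|\bg|$. Let $Q$ be a symmetric matrix with trace zero and eigenvalues $\lambda_i$. The form $\bg'Q\bg=|\bg|^2\,\bu'Q\bu$ has the law of $\sum_i\lambda_i(g_i^2-1)$, and $g_i^2-1$ has mean $0$, variance $2$ and fourth moment $60$. Since $\E|\bg|^4=n(n+2)$ and $\E|\bg|^8\ge n^4$,
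\begin{equation}\label{sphere}
\E[\bu'Q\bu]=0,\qquad
\E[(\bu'Q\bu)^2]=\frac{2\|Q\|_F^2}{n(n+2)},\qquad
\E[(\bu'Q\bu)^4]\le\frac{60\|Q\|_F^4}{n^4}.
\end{equation}

The vectors $\bu_p:=\bz_p/|\bz_p|$ are independent copies of $\bu$. Let $\mathcal F_p:=\sigma(\bu_1,\dots,\bu_p)$ and
\[
Q_p:=\sum_{q\le p}\Bigl(\bu_q\bu_q'-\frac1n\bI_n\Bigr),\qquad
Y_p:=\bu_p'Q_{p-1}\bu_p=\sum_{q<p}\Bigl((\bu_p'\bu_q)^2-\frac1n\Bigr).
\]
Then $W_0=(n/m)\sum_{p\le m}Y_p$, and the $Y_p$ are martingale differences by \eqref{sphere}. Expanding the square gives
\[
\|Q_p\|_F^2=p(1-1/n)+2(Y_1+\dots+Y_p).
\]
So $\E\|Q_p\|_F^2=p(1-1/n)\le m$. By \eqref{sphere} this gives $\E[Y_p^2]\le2m/n^2$, and in turn $\Var[\|Q_p\|_F^2]\le8m^2/n^2$. Consequently
\[
\frac{n^2}{m^2}\sum_{p=1}^m\E[Y_p^2\mid\mathcal F_{p-1}]=\frac{2n}{m^2(n+2)}\sum_{p=1}^m\|Q_{p-1}\|_F^2
\]
has mean $\frac{(m-1)(n-1)}{m(n+2)}$ and standard deviation at most $6/n$, so it tends to $1$ in probability. Also
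\[
\frac{n^4}{m^4}\sum_{p=1}^m\E[Y_p^4]\le\frac{60}{m^3}\Bigl(m^2+\frac{8m^2}{n^2}\Bigr)\longrightarrow0 .
\]
Theorem~\ref{thm:mclt} now gives Lemma~\ref{lem:null}.

\section{Technical tools}\label{app:tools}

\begin{theorem}[Gaussian Poincar\'e inequality and integration by parts]\label{thm:gauss}
Let $\xi\sim N(0,\bI_d/n)$. Let $F:\mathbb{R}^d\to\mathbb{R}$ be continuously differentiable outside a finite union of linear subspaces of codimension at least two, with $F(\xi)$ and $|\nabla F(\xi)|$ square integrable. Then
\[
\Var[F(\xi)]\le\frac1n\,\E|\nabla F(\xi)|^2,\qquad
\E[\xi_iF(\xi)]=\frac1n\,\E[\partial_iF(\xi)].
\]
\end{theorem}

Both statements hold on the Gaussian Sobolev space $W^{1,2}$; see \citet[Chapters 1 and 5]{Bogachev}. A function $F$ as above lies in that space, because almost every line parallel to a coordinate axis misses the exceptional subspaces.

\begin{theorem}[{\citealp[Theorem II.13]{DS}}]\label{thm:norm}
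If the $m\times n$ matrix $\bZ$ has independent $N(0,1/n)$ entries, then $P(\|\bZ\|>1+\sqrt{m/n}+r)\le e^{-nr^2/2}$ for all $r>0$.
\end{theorem}

\begin{theorem}[{Lyapunov form of \citealp[Theorem 35.12]{Billingsley}}]\label{thm:mclt}
For each $k$, let $(\xi_{kp},\mathcal F_{kp})_p$ be a finite sequence of martingale differences. Suppose that, as $k\to\infty$, $\sum_p\E[\xi_{kp}^2\mid\mathcal F_{k,p-1}]\to1$ in probability and $\sum_p\E[\xi_{kp}^4]\to0$. Then $\sum_p\xi_{kp}$ converges in distribution to $N(0,1)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem[Billingsley(1995)]{Billingsley}
Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley, New York.

\bibitem[Bogachev(1998)]{Bogachev}
Bogachev, V.~I. (1998). \emph{Gaussian Measures}. American Mathematical Society, Providence.

\bibitem[Cai and Ma(2013)]{CaiMa}
Cai, T.~T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2359--2388.

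\bibitem[Chen and Shao(2012)]{ChenShao}
Chen, Y. and Shao, Q.-M. (2012). Berry--Esseen inequality for unbounded exchangeable pairs. In \emph{Probability Approximations and Beyond}, 13--30. Springer, New York.

\bibitem[Davidson and Szarek(2001)]{DS}
Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland, Amsterdam.

\bibitem[Han, Jiang and Shen(2023)]{HJS}
Han, Q., Jiang, T. and Shen, Y. (2023). Contiguity under high-dimensional Gaussianity with applications to covariance testing. \emph{Annals of Applied Probability} 33, 4272--4321. arXiv:2101.11086.

\bibitem[Hansen, Ploberger and Tong(2026)]{HPT}
Hansen, P.~R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.

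\bibitem[Hounyo, Kao and Kim(2026)]{HKK}
Hounyo, U., Kao, C. and Kim, M.~S. (2026). A high-dimensional LM test for cross-sectional independence with serially correlated data. arXiv:2611.02308.

\bibitem[Leung and Shao(2019)]{LeungShao}
Leung, D. and Shao, Q.-M. (2019). Asymptotic power of Rao's score test for independence in high dimensions. \emph{Bernoulli} 25, 241--263. arXiv:1701.07249.

\bibitem[Schott(2005)]{Schott}
Schott, J.~R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92, 951--956.

\end{thebibliography}

\end{document}
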